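\documentclass[a4paper,11pt]{article}
\usepackage[top=3cm, bottom=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The $1/3$--$2/3$ conjecture for interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove the $1/3$--$2/3$ conjecture for interval orders: every finite
  $(2{+}2)$-free poset that is not a chain has elements $x$ and $y$ such
  that $x$ precedes $y$ in at least one third, and at most two thirds, of
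  its linear extensions. Brightwell proved this in 1989 for semiorders,
  where no interval need be nested in another. We cut a supposed
  counterexample at its inclusion-minimal intervals and show that the
  down-sets and up-sets must change by at least two elements for each
  element passed. A finite poset has no room for this. The nested
  intervals are controlled by integration over the order polytope, the
  XYZ inequality, and a reverse Cauchy--Schwarz inequality for concave
  functions.
\end{abstract}

\section{Introduction}

A finite poset is an \emph{interval order} if one can assign a real
interval to each element so that $x<y$ exactly when the interval of $x$
ends before that of $y$ begins. Fishburn~\cite{Fishburn1970} characterized
these posets as the $(2{+}2)$-free ones. If the intervals can be given a
common length, then the poset is a \emph{semiorder}. Up to isomorphism,
there are fewer than $4^n$ semiorders on $n$ points, while the number of
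interval orders is of order
$n!\sqrt{n}\,(6/\pi^2)^n$~\cite{BCDK2010,Zagier2001}.
Claesson~\cite{Claesson2026} recently determined the species of interval
orders from their composition matrices~\cite{DJK2011}. We use the same
representation to study their linear extensions.

A pair $x,y$ in a finite poset is \emph{balanced} if the proportion of
linear extensions in which $x$ precedes $y$ lies in $[1/3,2/3]$. The
\emph{$1/3$--$2/3$ conjecture} of Kislitsyn~\cite{Kislitsyn1968},
Fredman~\cite{Fredman1976} and Linial~\cite{Linial1984} states that every
finite poset other than a chain has a balanced pair. Kahn and
Saks~\cite{KS1984} proved the statement with $3/11$ in place of $1/3$.
Brightwell, Felsner and Trotter~\cite{BFT1995} raised the constant to
$(5-\sqrt5)/10\approx0.2764$, and Aires, Chan, Pak and
Panova~\cite{ACPP2026} recently added a small positive amount to this.
The last paper also proves the conjecture for posets of sufficiently large
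width. Other known cases include posets of width two~\cite{Linial1984},
posets of height two~\cite{TGF1992}, $N$-free posets~\cite{Zaguia2012},
posets whose cover graph is a forest~\cite{Zaguia2019}, and posets with at
most $14$ elements~\cite{Gupta2026}. The result closest to ours is
Brightwell's theorem~\cite{Brightwell1989} that the conjecture holds for
semiorders. We prove it for all interval orders.

\begin{theorem}\label{thm:intro}
  Every finite interval order that is not a chain has a balanced pair.
\end{theorem}

The constant $1/3$ is attained by the interval order $2{+}1$. Moreover,
any proof has to use finiteness. Order the integers by letting $i$ lie
below $j$ when $j-i\geq2$. This is an infinite interval order, and the
limiting probability that an incomparable pair is reversed is only
$(5-\sqrt5)/10$; see~\cite{BFT1995}.

From Brightwell~\cite{Brightwell1989} we take the idea of listing the
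elements of a counterexample in their likely order and counting the
elements that separate neighbors in this list. In a semiorder, the
down-sets grow and the up-sets shrink along the list, so the count
telescopes. Nested intervals destroy this monotonicity. We restore it by
comparing only the inclusion-minimal intervals. We must then show that if
$k$ elements are listed between two consecutive minimal intervals, then
these two have at least $2k+2$ separators. This is
Theorem~\ref{thm:segment}, and its proof takes up most of the paper.

Section~\ref{sec:windows} recalls the interval representation and the
order polytope. Section~\ref{sec:count} reduces Theorem~\ref{thm:intro} to
Theorem~\ref{thm:segment}. Sections~\ref{sec:steps}
and~\ref{sec:separators} bound the effect of left and right endpoints on
the relative order of two elements. Section~\ref{sec:side} turns these
bounds into a count of separators, and Section~\ref{sec:proof} completes
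the proof.

\section{Interval orders and the order polytope}\label{sec:windows}

\subsection{The interval representation}
Let $P$ be a finite interval order. For $x\in P$ write
\[
  D(x)=\{y:y<x\},\qquad U(x)=\{y:x<y\}.
\]
We use the following representation; see also
\cite[Section~3]{Claesson2026}.

\begin{lemma}[Dukes, Jel\'{\i}nek and Kubitzke~\cite{DJK2011}]\label{lem:rep}
  There are an integer $m$ and surjections
  $\ell,r\colon P\to\{1,\dots,m\}$ with $\ell\leq r$ such that $x<y$ if
  and only if $r(x)<\ell(y)$.
\end{lemma}

We say that $y$ \emph{contains} $x$ if $\ell(y)\leq\ell(x)$ and
$r(x)\leq r(y)$. Elements whose intervals $[\ell,r]$ have a common point
form an antichain. Since $\ell$ is surjective, $r(x)<r(y)$ implies that
$U(x)\setminus U(y)$ is nonempty. Reflecting all intervals represents the
dual of $P$.

\subsection{Windows}
The \emph{order polytope} $\cO(P)$ consists of the points $t\in[0,1]^P$
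with $t_x\leq t_y$ whenever $x<y$~\cite{Stanley1986}. Throughout, $t$ is
a uniformly random point of $\cO(P)$. Sorting its coordinates gives a
uniformly random linear extension. We ignore events of probability zero,
and we write $\EE[f;A]$ for the expectation of $f$ times the indicator of
the event $A$. Put
\[
  L_x=\max\bigl(\{0\}\cup\{t_y:y<x\}\bigr),\qquad
  R_x=\min\bigl(\{1\}\cup\{t_y:x<y\}\bigr).
\]
Borrowing a term from Aires and Kahn~\cite{AK2025}, we call $(L_x,R_x)$
the \emph{window} of $x$. By Lemma~\ref{lem:rep},
\begin{equation}\label{eq:windows}
  \begin{aligned}
    \ell(x)\leq\ell(y)&\implies L_x\leq L_y,\\
    r(x)\leq r(y)&\implies R_x\leq R_y,\\
    \ell(x)\leq r(y)&\implies L_x<R_y.
  \end{aligned}
\end{equation}
The coordinates outside an antichain determine the windows of its
elements. Given those coordinates, the coordinates in the antichain are
independent and uniform on their windows. In particular, if $y$ and $y'$
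are incomparable, then exchanging $t_y$ and $t_{y'}$ preserves probability
on the event that both lie in both windows. We call this a \emph{swap}.

\subsection{Two inequalities}
Shepp's XYZ inequality~\cite{Shepp1982} states that
\[
  \PP(t_y<t_z,\ t_w<t_z)\geq\PP(t_y<t_z)\,\PP(t_w<t_z)
\]
for distinct elements $y,z,w$ of any finite poset. Conditioning on
$t_w<t_z$ amounts to adding the relation $w<z$. Adding this relation for
one $w\in D(x)$ at a time, we find that
\begin{equation}\label{eq:xyz}
  \PP(t_y<t_z\mid t_z>L_x)\geq\PP(t_y<t_z)
\end{equation}
whenever $y$ and $z$ are distinct elements outside $D(x)$.

The next inequality is classical in dimension one~\cite{Bellman1956}. In
general, it follows from a theorem of Ball~\cite{Ball1988}: if $F$ is an
even log-concave function on $\RR^2$ with finite positive integral, then
$w\mapsto\bigl(2\int_0^\infty F(\rho w)\rho\,d\rho\bigr)^{-1/2}$ is a
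norm.

\begin{lemma}\label{lem:ball}
  Let $f$ and $g$ be nonnegative continuous concave functions on a convex
  body $\Omega$. Then $\langle f,g\rangle\geq\frac12\|f\|\,\|g\|$ in
  $L^2(\Omega)$.
\end{lemma}

\begin{proof}
  We may assume that neither function is zero. Let $F(w_1,w_2)$ be the
  volume of $\{f\geq|w_1|,\ g\geq|w_2|\}$. These sets are parallel
  sections of a convex set, so $F$ is log-concave by the Brunn--Minkowski
  inequality. Let $K$ be the unit ball of the norm in Ball's theorem. Its
  boundary meets the positive axes at $(\|f\|,0)$ and $(0,\|g\|)$. By
  polar coordinates, the area of $K$ in the positive quadrant is the
  integral of $F$ over that quadrant, which is $\langle f,g\rangle$. Since
  $K$ is convex, this part of it contains a triangle of area
  $\frac12\|f\|\,\|g\|$.
\end{proof}

\section{Inner elements and separators}\label{sec:count}

From now on, $P$ is a finite interval order with no balanced pair. Write
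$x\prec y$ if $\PP(t_x<t_y)>2/3$. The events $t_x<t_y$, $t_y<t_z$ and
$t_z<t_x$ cannot all occur, so their probabilities have sum at most $2$.
Thus, $\prec$ is a linear order, and it extends the order of $P$.

For distinct $x$ and $y$ we have
\begin{equation}\label{eq:dominance}
  \ell(x)\leq\ell(y)\ \text{ and }\ r(x)\leq r(y)\implies x\prec y.
\end{equation}
Indeed, if $t_y<t_x$, then both coordinates lie in both windows, and a
swap gives $\PP(t_y<t_x)\leq1/2$. In particular, distinct elements have
distinct intervals.

\begin{definition}
  An element is \emph{inner} if it contains no other element.
\end{definition}

Every element contains an inner element. By \eqref{eq:dominance}, both
$\ell$ and $r$ increase strictly when the inner elements are listed in the
order $\prec$.

\begin{theorem}\label{thm:segment}
  Let $x\prec v$ be consecutive inner elements, and let $k$ be the number
  of elements $y$ with $x\prec y\prec v$. Then
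  \[
    |U(x)\setminus U(v)|+|D(v)\setminus D(x)|\;\geq\;2k+2.
  \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro} from
    Theorem~\ref{thm:segment}]
  Suppose that $P$ is not a chain. Deleting a least element does not
  change the probabilities for the other pairs, so we may assume that $P$
  has no least element. Let $n=|P|$, and let $x_1\prec\cdots\prec x_N$ be
  the inner elements. By Lemma~\ref{lem:rep}, the intervals $[1,1]$ and
  $[m,m]$ occur. They are inner, and by \eqref{eq:dominance} they are the
  first and last elements of $P$ in the order $\prec$. Hence, they are
  $x_1$ and $x_N$. Summing Theorem~\ref{thm:segment} over the pairs
  $x_i,x_{i+1}$ gives
  \[
    |U(x_1)|+|D(x_N)|\geq2(n-1).
  \]
  This is impossible, since $|U(x_1)|\leq n-2$ and $|D(x_N)|\leq n-1$.
\end{proof}

For the rest of the paper, fix consecutive inner elements $x\prec v$ and
put
\[
  Z=U(x)\setminus U(v),\qquad Z^*=D(v)\setminus D(x),\qquad L=L_x.
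\]
We call the elements of $Z$ and $Z^*$ \emph{separators}. Duality exchanges
$x$ with $v$ and $Z$ with $Z^*$.

\begin{lemma}\label{lem:structure}\leavevmode
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item Every $z\in Z$ satisfies $r(z)\geq r(v)$.
    \item If $x\prec y\prec v$, then $y$ contains $x$ or $v$.
    \item If $y$ and $y'$ contain $x$ and $x\preceq y\prec y'$, then
      $r(y)<r(y')$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  An inner element contained in $z\in Z$ begins after $r(x)$. It is
  therefore $v$ or a later inner element, and (a) follows.

  For (b), let $u$ be an inner element contained in $y$. By duality we may
  assume that $u\preceq x$. Then $\ell(y)\leq\ell(x)$. Since $x\prec y$,
  \eqref{eq:dominance} gives $r(y)>r(x)$.

  For (c), suppose that $r(y')\leq r(y)$. By \eqref{eq:dominance} we have
  $\ell(y)<\ell(y')$, so $y$ contains $y'$ and $y\neq x$. The event
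  $t_x<t_y<t_{y'}$ has probability greater than $1/3$. On this event,
  $t_y$ and $t_{y'}$ lie in the window of $y'$, and hence in both windows.
  A swap gives $\PP(t_{y'}<t_y)>1/3$, contrary to $y\prec y'$.
\end{proof}

Among the $k$ elements between $x$ and $v$, suppose that $a$ contain $x$
but not $v$, that $a^*$ contain $v$ but not $x$, and that $b$ contain
both. Thus, $k=a+b+a^*$. List $x$ and those that contain it as
\[
  x=y_0\prec y_1\prec\cdots\prec y_{a+b}.
\]
Their right endpoints increase strictly. Hence, $r(y_a)<r(v)$, and the
elements that contain both $x$ and $v$ are
\[
  Y_i=y_{a+i}\qquad(1\leq i\leq b).
\]
Put
\[
  c_j=|U(y_{j-1})\setminus U(y_j)|\quad(1\leq j\leq a),
  \qquad
  c_{a+1}=|U(y_a)\setminus U(v)|.
\]
These are positive integers, and the sets they count partition $Z$. We
would like them to be at least $2$ on average, so we keep track of the
\emph{excess}
\[
  e_j=(c_1-2)+\cdots+(c_j-2)\qquad(0\leq j\leq a).
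\]

\section{Left endpoints}\label{sec:steps}

For an element $y$, let
\[
  \alpha(y)=\PP(t_y<L),\qquad\gamma(y)=\PP(t_y>R_v).
\]
These two quantities are exchanged by duality. Note that $\alpha(x)=0$ and
that $\gamma(y_j)=0$ for $j\leq a$.

A \emph{step} is a pair $(y,y')=(y_{j-1},y_j)$ with $1\leq j\leq a+b$. It
is \emph{nested} if $\ell(y')\leq\ell(y)$ and \emph{shifted} otherwise.
The first step is nested. For every step,
\[
  \max(L_y,L_{y'})\leq L<R_y\leq R_{y'},
\]
and none of these variables depends on $t_y$ or $t_{y'}$. We attach the
following probabilities to a step:
\begin{gather*}
  p=\PP(t_{y'}<t_y),\qquad
  \lambda=\PP(t_y<L_{y'}),\qquad
  \mu=\PP(t_{y'}<L_y),\\
  \eps=\PP(t_y<L_{y'},\ t_{y'}<L),\qquad
  s=\PP(t_y>L,\ t_{y'}>R_y).
\end{gather*}
We have $p<1/3$, $\eps\leq\lambda$ and $\eps\leq\alpha(y')$. For a nested
step $\lambda=\eps=0$, and for a shifted step $\mu=0$. Finally, if $y$
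contains $x$ and $r(y)\leq r(w)$, put
\[
  \eta_w(y)=\frac{R_y-L}{R_w-L}\in(0,1],
  \qquad
  H_w(y)=\EE[\eta_w(y);\ t_y>L].
\]

\begin{lemma}\label{lem:step}
  Every step $(y,y')$ satisfies the following.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item $\frac13<\alpha(y)-\alpha(y')+\eps+s$.
    \item $\alpha(y')\leq\alpha(y)+\mu-\lambda+\eps\leq\alpha(y)+\mu$.
    \item If $w\in\{v,y'\}$ and $r(y)\leq r(w)$, then
      \[
        H_w(y)<\tfrac23-\alpha(y')+\eps+\PP(t_{y'}>R_w).
      \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $p=p_0+p_1+p_2$, where
  \[
    p_0=\PP(L<t_{y'}<t_y),\quad
    p_1=\PP(t_{y'}<L<t_y),\quad
    p_2=\PP(t_{y'}<t_y<L).
  \]
  Then
  \begin{align*}
    \PP(L<t_y<t_{y'})&=p_0+s,\\
    \PP(t_y<L<t_{y'})&=p_1+\alpha(y)-\alpha(y'),\\
    \PP(t_y<t_{y'}<L)&\leq p_2+\eps,
  \end{align*}
  where the first and last lines follow by a swap. The left-hand sides
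  have sum $1-p$, and $1-2p>1/3$. This proves (a).

  The event $L_y<t_{y'}<L<t_y$ has probability at least $p_1-\mu$. A swap
  maps it into the event $L_{y'}<t_y<L<t_{y'}$, which has probability
  $p_1+\alpha(y)-\alpha(y')-(\lambda-\eps)$. This proves (b).

  For (c), split the expectation according to the position of $t_{y'}$.
  The events $t_{y'}<L$ and $t_{y'}>R_w$ contribute at most $p_1$ and
  $\PP(t_{y'}>R_w)$. Given the other coordinates and $L<t_{y'}<R_w$, the
  probability that $t_{y'}<R_y$ is at least $\eta_w(y)$. The remaining
  contribution is therefore at most
  \[
    \PP(t_y>L,\ L<t_{y'}<R_y)=2p_0.
  \]
  Since $\alpha(y')\leq p_1+2p_2+\eps$, we have
  $2p_0+p_1\leq2p-\alpha(y')+\eps$, and (c) follows.
\end{proof}

The differences $\alpha(y)-\alpha(y')$ telescope along a sequence of
steps, but the terms $\eps$ do not. We bound them with the two
inequalities of Section~\ref{sec:windows}.

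\begin{lemma}\label{lem:eps}
  Every step $(y,y')$ satisfies $\eps\leq(1-p)\,\alpha(y')$ and
  $\eps\leq1/12$.
\end{lemma}

\begin{proof}
  By \eqref{eq:xyz}, the events $t_y<t_{y'}$ and $t_{y'}<L$ are negatively
  correlated. Hence,
  $\eps\leq\PP(t_y<t_{y'}<L)\leq(1-p)\alpha(y')$.

  For the second bound we may assume that the step is shifted, so that
  $x\prec y$. The functions
  \[
    f=t_x-L_y,\quad f'=t_x-L_{y'},\quad g=R_y-t_x,\quad g'=R_{y'}-t_x
  \]
  are nonnegative and concave on the order polytope of
  $P\setminus\{y,y'\}$, and $f'\leq f$ and $g\leq g'$. Take the $L^2$
  inner product on this polytope, divided by the volume of $\cO(P)$.
  Integrating over $t_y$ and $t_{y'}$ gives
  \begin{gather*}
    \PP(t_y<t_x)=\langle f,f'+g'\rangle,\qquad
    \PP(t_y>t_x)=\langle g,f'+g'\rangle,\\
    \eps\leq\PP(t_y<L_{y'},\ t_{y'}<t_x)=\langle f-f',f'\rangle.
  \end{gather*}
  Put
  \[
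    A=\frac{\langle f,f'\rangle}{\|g'\|^2},\qquad
    B=\frac{\langle f,g'\rangle}{\|g'\|^2},\qquad
    \xi=\frac{\|f'\|}{\|g'\|}.
  \]
  It suffices to prove that $4(A-\xi^2)\leq A+B$, for then
  $4\eps\leq\PP(t_y<t_x)<1/3$.

  Since $2\PP(t_y<t_x)<\PP(t_y>t_x)$ and $g\leq g'$, the Cauchy--Schwarz
  inequality gives $2(A+B)<1+\xi$. Together with Lemma~\ref{lem:ball}, it
  also gives $A\leq\xi\|f\|/\|g'\|\leq2B\xi$. Suppose that
  $4(A-\xi^2)>A+B$. Then
  \[
    B<3A-4\xi^2\leq6B\xi-4\xi^2\leq\tfrac94B^2,
  \]
  so $B>4/9$. Consequently,
  \[
    1+\xi>2(A+B)>\tfrac83(B+\xi^2)>\tfrac{32}{27}+\tfrac83\xi^2.
  \]
  This is impossible, since $\xi-\frac83\xi^2\leq\frac3{32}<\frac5{27}$.
\end{proof}

\section{Right endpoints}\label{sec:separators}

We now bound $s$ in terms of the number of separators. For an integer
$c\geq1$ and $0<\eta\leq1$, define
\[
  \varphi_c(\eta)=
  \frac{\int_0^1(1-2u)(1-\eta u)^c\,du}{\int_0^1(1-\eta u)^c\,du}.
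\]

\begin{lemma}\label{lem:phi}\leavevmode
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item $\varphi_c(1)=c/(c+2)$ and
      $\varphi_1(\eta)=\eta/(6-3\eta)\leq\eta/3$.
    \item $\varphi_c(\eta)\leq\eta/2+(c-2)/9$ for $c\geq2$.
    \item $(1-\eta/2)\,\varphi_c(\eta)\leq\eta/6+(c-1)/9$ for $c\geq1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (a) is a direct integration. For (b), put $\theta=\eta/(2-\eta)$,
  so that $\eta/2=\theta/(1+\theta)$. Since $1-\eta u$ is proportional to
  $1+\theta(1-2u)$, we find that
  \[
    \varphi_2(\eta)=\frac{2\theta}{3+\theta^2},\qquad
    \varphi_3(\eta)=\frac{\theta(5+\theta^2)}{5(1+\theta^2)}.
  \]
  For $c=2$, the claim reduces to $(1-\theta)^2\geq0$. For $c=3$, it
  reduces to $5+5\theta-40\theta^2+41\theta^3-9\theta^4\geq0$. With
  $\omega=1-\theta$, this polynomial equals
  \[
    5\omega^4+25\theta\omega^3+3\theta^2\omega^2
    +2\theta^2(\theta-\omega)^2.
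  \]
  Let $c\geq4$. Expanding $\bigl((1-\eta)+\eta(1-u)\bigr)^c$ by the
  binomial theorem gives
  \[
    \varphi_c(\eta)=\EE\Bigl[\frac{M-1}{M+1}\Bigm|M\geq1\Bigr],
  \]
  where $M$ is binomial with parameters $c+1$ and $\eta$. The inequality
  of arithmetic and geometric means, applied to $2/(M+1)$ and
  $(M+1)/(2c+2)$, gives
  \[
    \frac{M-1}{M+1}-\frac{M}{2(c+1)}
    \leq1+\frac1{2(c+1)}-\frac2{\sqrt{c+1}}\leq\frac{c-2}9.
  \]
  The last inequality holds because its left-hand side is less than $0.21$
  at $c=4$ and has derivative less than $5^{-3/2}<1/9$ for $c\geq4$. The
  value $M=1$ contributes nothing to $\varphi_c(\eta)$, and
  \[
    \frac{\EE[M;\ M\geq2]}{\PP(M\geq1)}
    =(c+1)\eta\,\frac{1-(1-\eta)^c}{1-(1-\eta)^{c+1}}\leq(c+1)\eta.
  \]
  This proves (b). Part (c) is an equality for $c=1$. For $c\geq2$ it
  follows from (b), since $(1-\eta/2)\eta/2\leq\eta/6+1/9$.
\end{proof}

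\begin{lemma}\label{lem:model}
  Let $\kappa_i<1$ and $\rho_i\geq1/\eta$ for $1\leq i\leq c$. Let
  $(u,u_1,\dots,u_c)$ be uniform on the region
  \[
    0<u<1,\qquad\max(u,\kappa_i)<u_i<\rho_i\quad(1\leq i\leq c),
  \]
  and put $\sigma=1-\min(1,u_1,\dots,u_c)$. Then
  $\EE\sigma=1-2\,\EE u\leq\varphi_c(\eta)$.
\end{lemma}

\begin{proof}
  Given $u_1,\dots,u_c$, the variable $u$ is uniform on $(0,1-\sigma)$.
  This gives the equality. The density of $u$ is proportional to
  $\prod_i(\rho_i-\max(u,\kappa_i))$. Each factor divided by $1/\eta-u$ is
  nondecreasing in $u$. Thus, $\EE u$ is at least the mean of the density
  proportional to $(1-\eta u)^c$.
\end{proof}

\begin{corollary}\label{cor:sep}
  Let $y$ contain $x$, and let $r(y)<r(w')\leq r(w)$. Put
  $S=U(y)\setminus U(w')$ and suppose that $r(z)\geq r(w)$ for all
  $z\in S$. Let $K$ be either $L$ or $L_y$. Given the coordinates outside
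  $S\cup\{y\}$ and the event $t_y>K$,
  \[
    \EE\,\frac{R_{w'}-R_y}{R_{w'}-K}
    \leq\varphi_{|S|}\Bigl(\frac{R_{w'}-K}{R_w-K}\Bigr).
  \]
\end{corollary}

\begin{proof}
  The intervals in $S$ all contain the point $r(w')$, so $S$ is an
  antichain. The given coordinates determine $K$, $R_{w'}$ and $R_w$. For
  $z\in S$ they also determine $R_z\geq R_w$ and the coordinates in
  $D(z)\setminus\{y\}$, which are less than $R_{w'}$ by
  \eqref{eq:windows}. Moreover, $R_y$ is the least of $R_{w'}$ and the
  $t_z$ with $z\in S$. After the affine change of scale that sends $K$ to
  $0$ and $R_{w'}$ to $1$, this is Lemma~\ref{lem:model} with $u=t_y$.
\end{proof}

Consider a step $(y,y')=(y_{j-1},y_j)$ with $j\leq a$, and put
\[
  \sigma=\frac{R_{y'}-R_y}{R_{y'}-L},\qquad G=\{t_y>L,\ t_{y'}>L\}.
\]
Integrating over $t_{y'}$ gives
\begin{equation}\label{eq:s}
  s=\EE[\sigma;\ G].
\end{equation}
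Suppose that $r(y')\leq r(w)\leq r(z)$ for all $z\in U(y)\setminus U(y')$.
By Lemma~\ref{lem:structure}(a), this holds for $w=v$. Apply
Corollary~\ref{cor:sep} with $w'=y'$ and $K=L$. The given coordinates
include $t_{y'}$ and determine $\eta=\eta_w(y')$. Hence, for every
nonnegative function $h$,
\begin{equation}\label{eq:sigma}
  \EE[h(\eta)\,\sigma;\ G]\leq\EE[h(\eta)\,\varphi_{c_j}(\eta);\ G].
\end{equation}

\section{Counting the separators on one side}\label{sec:side}

\subsection{The excess}
We first show that a nested step needs two separators.

\begin{lemma}\label{lem:nested}
  Let $(y_{j-1},y_j)$ be a nested step with $j\leq a+1$. Then $c_j\geq2$
  and
  \[
    \mu<\frac{c_j-1}{3(c_j+1)}+\frac{\gamma(y_j)}3.
  \]
\end{lemma}

\begin{proof}
  Write $(y,y')$ for the step, $c=c_j$ and $\gamma=\gamma(y')$. Let $w=y'$
  if $j\leq a$, and let $w=v$ if $j=a+1$. In both cases
  $\PP(t_{y'}>R_w)=\gamma$. Corollary~\ref{cor:sep}, with $w'=w$ and
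  $K=L_y$, gives
  \[
    \PP(R_y<t_{y'}<R_w)
    =\EE\Bigl[\frac{R_w-R_y}{R_w-L_y};\ L_y<t_{y'}<R_w\Bigr]
    \leq\frac{c}{c+2}(1-\mu-\gamma).
  \]
  By a swap,
  \begin{equation}\label{eq:nested}
    \tfrac13<1-2p=\PP(t_{y'}>R_y)-\mu
    \leq\gamma+\frac{c}{c+2}(1-\mu-\gamma)-\mu.
  \end{equation}
  Thus,
  \[
    0\leq\mu<\frac{c-1}{3(c+1)}+\frac{\gamma}{c+1}.
  \]
  It remains to show that $c\geq2$. If $j\leq a$, this follows from
  $\gamma=0$.

  Let $j=a+1$, and suppose that $U(y)\setminus U(v)=\{z\}$, so that
  $R_y=\min(t_z,R_v)$. If $z=v$, then $R_y=t_v$. Otherwise $v\notin U(y)$,
  so $\ell(v)\leq r(y)<\ell(z)$, while $r(v)\leq r(z)$. Given the
  coordinates outside the antichain $\{y',v,z\}$, the variable $t_z$ then
  stochastically dominates $t_v$. So does $R_y$, and both are independent
  of $t_{y'}$. In either case,
  \[
    \PP(t_{y'}>R_y)\leq\PP(t_{y'}>t_v)<\tfrac13,
  \]
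  contrary to \eqref{eq:nested}.
\end{proof}

A shifted step may have a single separator. The next lemma shows that
earlier steps must then have had more than two. Write
$\alpha_j=\alpha(y_j)$ and $H_j=H_v(y_j)$ for $0\leq j\leq a$.

\begin{lemma}\label{lem:excess}
  For $1\leq j\leq a$,
  \begin{equation}\label{eq:invariant}
    \alpha_j+\frac13-\frac{H_j}2
    \;<\;\frac{e_j}9+\frac16\max\Bigl(0,\,H_j-\frac23\Bigr).
  \end{equation}
  Consequently, $\alpha_j<e_j/9$ for $1\leq j<a$, and $e_a\geq0$.
\end{lemma}

\begin{proof}
  Let $J_j$ be the left-hand side of \eqref{eq:invariant}. For $j<a$,
  Lemma~\ref{lem:step}(c) gives $H_j<2/3$. For such $j$, then,
  \eqref{eq:invariant} implies that
  \begin{equation}\label{eq:early}
    \alpha_j<J_j<e_j/9.
  \end{equation}
  We prove \eqref{eq:invariant} by induction on $j$. Write
  $(y,y')=(y_{j-1},y_j)$, $\eta=\eta_v(y)$ and $\eta'=\eta_v(y')$.

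  Suppose that the step is nested. Then $c_j\geq2$, so \eqref{eq:s},
  \eqref{eq:sigma} and Lemma~\ref{lem:phi}(b) give
  $s\leq H_j/2+(c_j-2)/9$. Since $\eps=0$, Lemma~\ref{lem:step}(a) yields
  \[
    J_j<\alpha_{j-1}+\frac{c_j-2}9\leq\frac{e_j}9.
  \]
  Here we used $\alpha_0=e_0=0$ if $j=1$, and \eqref{eq:early} otherwise.

  Suppose that the step is shifted, so that $j\geq2$. Since
  $\eta=(1-\sigma)\eta'$, we have
  \[
    \sigma=(1-\eta'/2)\,\sigma+(\eta'-\eta)/2.
  \]
  A swap maps the event $t_{y'}<L<t_y$ into the event $t_y<L<t_{y'}$ and
  leaves $\eta$ and $\eta'$ unchanged. As $\eta\leq\eta'$, it follows that
  \begin{align*}
    H_j-H_{j-1}
    &=\EE[\eta'-\eta;\ G]+\EE[\eta';\ t_y<L<t_{y'}]
      -\EE[\eta;\ t_{y'}<L<t_y]\\
    &\geq\EE[\eta'-\eta;\ G].
  \end{align*}
  Now \eqref{eq:s}, \eqref{eq:sigma} and Lemma~\ref{lem:phi}(c) give
  \[
    s\leq\frac{H_j}6+\frac{c_j-1}9+\frac{H_j-H_{j-1}}2.
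  \]
  Insert this and $\eps\leq1/12<1/9$ into Lemma~\ref{lem:step}(a). The
  result is
  \[
    J_j<J_{j-1}+\frac{c_j-2}9+\frac16\Bigl(H_j-\frac23\Bigr),
  \]
  and \eqref{eq:invariant} follows from \eqref{eq:early} for $j-1$.

  Finally, $e_0=0$, and $e_1=c_1-2\geq0$ if $a=1$. If $a\geq2$, then the
  integer $e_{a-1}$ is positive by \eqref{eq:early}, and
  $e_a\geq e_{a-1}-1\geq0$.
\end{proof}

\subsection{An element that contains both ends}
If $b\geq1$, then we need one more separator. The difficulty is that a
separator may end before $Y_1$ does, in which case \eqref{eq:sigma} does
not apply with $w=Y_1$. For such a separator we use the fact that it does
not form a balanced pair with $Y_1$.

\begin{lemma}\label{lem:onemore}
  If $a\geq1$ and $b\geq1$, then $e_a\geq1$.
\end{lemma}

\begin{proof}
  Write $y=y_a$, $Y=Y_1$, $\eta=\eta_Y(y)$ and $H=H_Y(y)$.
  Lemma~\ref{lem:step}(c), applied to the step $(y,Y)$, gives $H<2/3$. Let
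  $S=U(y_{a-1})\setminus U(y)$. Call $z\in S$ \emph{short} if $r(z)<r(Y)$
  and \emph{long} otherwise. For a short $z$, put
  \[
    N=(R_y-L_z)+(R_Y-R_z),\qquad
    \tau=\frac{N}{R_Y-L},\qquad
    T=\EE[\tau;\ t_y>L].
  \]
  We first prove that
  \begin{equation}\label{eq:short}
    2\,\PP(t_z<t_y)\leq T<\tfrac13+\alpha_a.
  \end{equation}

  We have $Y\prec z$. Otherwise $x\prec z\prec Y\prec v$. Since $z$ does
  not contain $x$, it would contain $v$, and the dual of
  Lemma~\ref{lem:structure}(c) would give $\ell(z)<\ell(Y)\leq\ell(x)$,
  contrary to $x<z$.

  Let $\PP'$ denote probability given the coordinates outside the
  antichain $\{y,Y,z\}$, and put $K=\max(L_y,L_Y)$. Then
  $K\leq L\leq L_z<R_y\leq R_z\leq R_Y$. Hence,
  \[
    2\,\PP'(t_z<t_y\mid t_y>L)
    =\frac{(R_y-L_z)^2}{(R_y-L)(R_z-L_z)}
    \leq\frac{R_y-L_z}{R_z-L}\leq\tau.
  \]
  Both inequalities hold because a fraction in $[0,1]$ does not decrease
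  when the same nonnegative number is added to its numerator and
  denominator. This proves the first half of \eqref{eq:short}. Next,
  \begin{align*}
    2\,\PP'(t_z<t_Y)-1&=\frac{R_Y+L_Y-L_z-R_z}{R_Y-L_Y},\\
    2\,\PP'(t_Y<t_y)+\PP'(t_y<L_Y)&\geq\frac{R_y+K-2L_Y}{R_Y-L_Y}.
  \end{align*}
  The second line is an equality if $L_Y\leq L_y$. Otherwise its
  right-hand side is at most $1$, and its left-hand side is a convex
  combination of the right-hand side and $1$. The two right-hand sides
  have sum
  \[
    \frac{N+K-L_Y}{R_Y-L_Y}
    \geq\frac{N}{R_Y-K}
    =\tau\,\frac{R_Y-L}{R_Y-K}
    \geq\tau\,\frac{R_y-L}{R_y-K}
    \geq\tau\,\PP'(t_y>L).
  \]
  Take expectations and use $y\prec Y\prec z$ and
  $\PP(t_y<L_Y)\leq\alpha_a$. This gives the second half of
  \eqref{eq:short}.

  Now suppose that $e_a=0$. In the rest of the proof, $s$ and $\sigma$
  belong to the step $(y_{a-1},y)$. Note that
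  $s\leq\sum_{z\in S}\PP(t_z<t_y)$.

  Let $a\geq2$. Since $e_{a-1}>0$, we have $e_{a-1}=1$ and $c_a=1$. By
  Lemma~\ref{lem:nested} the step is shifted, so Lemmas~\ref{lem:step}(b)
  and~\ref{lem:excess} give $\alpha_a\leq\alpha_{a-1}<1/9$.
  Lemma~\ref{lem:step}(a) then gives $s>2/9$. If the only element of $S$
  is long, then $s\leq H/3<2/9$ by \eqref{eq:sigma} and
  Lemma~\ref{lem:phi}(a). If it is short, then $s<1/6+\alpha_a/2<2/9$ by
  \eqref{eq:short}. Both are contradictions.

  Let $a=1$. Then $S=\{z,z'\}$ has two elements, and
  Lemma~\ref{lem:step}(a) gives
  \begin{equation}\label{eq:first}
    s>\tfrac13+\alpha_1.
  \end{equation}
  If both are long, then $s\leq H/2<1/3$ by \eqref{eq:sigma} and
  Lemma~\ref{lem:phi}(b). If both are short, then $s<1/3+\alpha_1$ by
  \eqref{eq:short}. We may thus assume that $z$ is short and $z'$ is long.
  We shall show that $s\leq(H+T)/3$. By \eqref{eq:short}, this again
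  contradicts \eqref{eq:first}.

  Condition on the coordinates outside $\{x,z,z'\}$, and rescale so that
  $L=0$ and $R_y=1$. Then $(t_x,t_z,t_{z'})$ is uniform on a region as in
  Lemma~\ref{lem:model}, with upper limits $1\leq R_z\leq1/\eta\leq R_{z'}$.
  Since $2t_z$ and $L_z+R_z$ have the same mean, so do $\tau$ and
  $\tau'=1+\eta-2\eta t_z$. By \eqref{eq:s}, it suffices to prove that
  \begin{equation}\label{eq:mixed}
    3\,\EE\sigma\leq\eta+\EE\tau'.
  \end{equation}
  We prove this separately given $t_z>1$ and given $t_z<1$.

  Given $t_z>1$, the variable $t_z$ is uniform on $(1,R_z)$, so
  $\EE\tau'=1-\eta R_z\geq0$. Lemma~\ref{lem:model}, applied to
  $(t_x,t_{z'})$, gives $\EE\sigma\leq\eta/3$, and \eqref{eq:mixed} holds.

  Now condition on $t_z<1$ and put $\zeta=1-t_z$, so that
  $\eta+\tau'=1+2\eta\zeta$. Given also $t_{z'}>1$, Lemma~\ref{lem:model}
  gives $3\,\EE\sigma\leq3\varphi_1(1)=1$. Suppose instead that we are
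  given $t_{z'}<1$. Then $\sigma=\max(\zeta,1-t_{z'})$. For fixed $t_x$
  and $t_z$, the variable $1-t_{z'}$ is stochastically dominated by a
  uniform variable on $(0,1-t_x)$, and $\zeta\leq1-t_x$. Therefore,
  \[
    \EE\sigma
    \leq\EE\Bigl[\frac{1-t_x}2+\frac{\zeta^2}{2(1-t_x)}\Bigr]
    \leq\frac{1+\EE\sigma}4+\frac{\EE\zeta}2,
  \]
  where we used the equality in Lemma~\ref{lem:model}. That is,
  $3\,\EE\sigma\leq1+2\,\EE\zeta$. Finally, for fixed $t_x$ and $t_z$, the
  probability that $t_{z'}<1$ is $(1-L_{z'})/(R_{z'}-L_{z'})\leq\eta$.
  Thus, given only $t_z<1$,
  \[
    3\,\EE\sigma\leq1+2\,\EE[\zeta;\ t_{z'}<1]\leq1+2\eta\,\EE\zeta,
  \]
  which is \eqref{eq:mixed}.
\end{proof}

We can now state what we know about $Z$. For $0\leq\gamma\leq1$, put
\[
  \psi(\gamma)=\max\Bigl(\frac\gamma3,\ \gamma-\frac1{12}\Bigr).
\]

\begin{proposition}\label{prop:side}
  If $b=0$, then $|Z|\geq2a+1$. If $b\geq1$, then the integer
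  $e=|Z|-2a-2$ is nonnegative, and
  \[
    \alpha(Y_1)-\psi\bigl(\gamma(Y_1)\bigr)<\frac18+\frac e{12}.
  \]
\end{proposition}

\begin{proof}
  Write $c=c_{a+1}$, so that $|Z|=2a+e_a+c$. The first claim follows from
  $e_a\geq0$ and $c\geq1$. Let $b\geq1$. Then $e=e_a+c-2$. Consider the
  step $(y_a,Y_1)$, and write $\alpha=\alpha(Y_1)$ and
  $\gamma=\gamma(Y_1)$.

  If $a=0$, then the step is nested and $\alpha=\mu$.
  Lemma~\ref{lem:nested} gives $e=c-2\geq0$ and
  \[
    \alpha-\frac\gamma3<\frac{e+1}{3(e+3)}
    \leq\frac19+\frac{2e}{27}<\frac18+\frac e{12}.
  \]

  Let $a\geq1$. Then $e\geq0$ by Lemma~\ref{lem:onemore}.
  Lemma~\ref{lem:step}(c) gives
  \[
    H_a<\tfrac23-\alpha+\eps+\gamma\leq\tfrac23+\gamma.
  \]
  Inserting these bounds into \eqref{eq:invariant}, we obtain
  $\alpha_a+(\alpha-\eps-\gamma)/2<e_a/9+\gamma/6$. Since
  $\alpha\leq\alpha_a+\mu$ by Lemma~\ref{lem:step}(b),
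  \[
    \frac32\alpha<\frac{e_a}9+\frac23\gamma+\mu+\frac\eps2.
  \]
  If the step is nested, then $\eps=0$ and $\mu<(c-1)/9+\gamma/3$ by
  Lemma~\ref{lem:nested}. If it is shifted, then $\mu=0$, $\eps\leq1/12$
  and $e_a\leq e+1$. In the two cases we get
  \[
    \alpha<\frac{2(e+1)}{27}+\frac23\gamma
    \qquad\text{and}\qquad
    \alpha<\frac{2(e+1)}{27}+\frac49\gamma+\frac1{36},
  \]
  respectively. Averaging the two terms in the definition of $\psi$, with
  weights $(\frac12,\frac12)$ and $(\frac56,\frac16)$, gives
  $\psi(\gamma)\geq\frac23\gamma-\frac1{24}$ and
  $\psi(\gamma)\geq\frac49\gamma-\frac1{72}$. In both cases, therefore,
  \[
    \alpha-\psi(\gamma)<\frac{2(e+1)}{27}+\frac1{24}<\frac18+\frac e{12}.
    \qedhere
  \]
\end{proof}

\section{A proof of Theorem~\ref{thm:segment}}\label{sec:proof}

We apply Proposition~\ref{prop:side} to $P$ and to its dual, and join the
two sides through the elements $Y_1,\dots,Y_b$.

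\begin{proof}[Proof of Theorem~\ref{thm:segment}]
  If $b=0$, then $|Z|+|Z^*|\geq(2a+1)+(2a^*+1)=2k+2$. Let $b\geq1$, and
  put
  \[
    e=|Z|-2a-2,\qquad e^*=|Z^*|-2a^*-2.
  \]
  We need to show that $e+e^*\geq2b-2$. Both integers are nonnegative, so
  we may assume that $b\geq2$.

  By the dual of Lemma~\ref{lem:structure}(c), the steps $(Y_i,Y_{i+1})$
  are shifted. Let $p_i$, $\lambda_i$ and $\eps_i$ be their probabilities,
  and put $\lambda_i^*=\PP(t_{Y_{i+1}}>R_{Y_i})$. Outside the events that
  define $\lambda_i$ and $\lambda_i^*$, both coordinates lie in both
  windows. A swap therefore gives $1-2p_i\leq\lambda_i+\lambda_i^*$, and
  hence
  \begin{equation}\label{eq:lower}
    \frac{b-1}3+2\sum_{i=1}^{b-1}\Bigl(\frac13-p_i\Bigr)
    \leq\sum_{i=1}^{b-1}(\lambda_i+\lambda_i^*).
  \end{equation}
  By Lemma~\ref{lem:step}(b), we have
  $\lambda_i\leq\alpha(Y_i)-\alpha(Y_{i+1})+\eps_i$. Lemma~\ref{lem:eps}
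  gives $\eps_i\leq1/12$ for every $i$, and
  \[
    \alpha(Y_b)-\eps_{b-1}
    \geq\max\Bigl(p_{b-1}\,\alpha(Y_b),\ \alpha(Y_b)-\frac1{12}\Bigr)
    \geq\psi\bigl(\alpha(Y_b)\bigr)-\Bigl(\frac13-p_{b-1}\Bigr).
  \]
  Summing over $i$, and then passing to the dual, we obtain
  \begin{align*}
    \sum_{i=1}^{b-1}\lambda_i
    &\leq\alpha(Y_1)-\psi\bigl(\alpha(Y_b)\bigr)+\frac{b-2}{12}
      +\Bigl(\frac13-p_{b-1}\Bigr),\\
    \sum_{i=1}^{b-1}\lambda_i^*
    &\leq\gamma(Y_b)-\psi\bigl(\gamma(Y_1)\bigr)+\frac{b-2}{12}
      +\Bigl(\frac13-p_1\Bigr).
  \end{align*}
  Combine these with \eqref{eq:lower}, recalling that every $p_i$ is less
  than $1/3$. Proposition~\ref{prop:side} and its dual then give
  \[
    \frac b6
    \leq\Bigl(\alpha(Y_1)-\psi\bigl(\gamma(Y_1)\bigr)\Bigr)
      +\Bigl(\gamma(Y_b)-\psi\bigl(\alpha(Y_b)\bigr)\Bigr)
    <\frac14+\frac{e+e^*}{12}.
  \]
  Thus, $e+e^*>2b-3$. Since $e+e^*$ is an integer, it is at least $2b-2$.
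\end{proof}

By Section~\ref{sec:count}, this completes the proof of
Theorem~\ref{thm:intro}.

\end{document}
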